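\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[width=5.9in,height=8.3in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OSigma}{\overline{\Sigma}}
\DeclareMathOperator{\codim}{codim}
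\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Large critical sets force resonance]{Large critical sets force resonance of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22, Secondary 52C35, 55N25}
\keywords{hyperplane arrangement, master function, resonance, critical set, Sylvester--Gallai theorem}

\begin{abstract}
Cohen, Denham, Falk and Varchenko proved, for free arrangements and some others, that resonance in degree $p$ forces a completed critical set of codimension at most $p$. We prove a converse, valid for every complex arrangement and all weights. If the master function has a critical set of codimension $c$ in the complement, then the Orlik--Solomon cohomology is nonzero in some degree at most $27c^3$, whatever the rank and the number of hyperplanes. For a linear component of the critical set the bound improves to $2c$, which is sharp.
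\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A=\{H_1,\dots,H_n\}$ be a central arrangement in $V=\C^\ell$. Write $H_j=\ker f_j$, and let $M$ be the complement of the hyperplanes. To weights $\la\in\C^n$ one attaches the master function and its logarithmic differential,
\[
\Phi_\la=\prod_{j=1}^n f_j^{\la_j},\qquad
\omega_\la=\sum_{j=1}^n\la_j\frac{\d f_j}{f_j}.
\]
The form $\omega_\la$ plays two roles. Its zeros in $M$ make up the critical set $\Sigma_\la$ of $\Phi_\la$. It also acts by multiplication as a differential on the Orlik--Solomon algebra $A(\A)$, the algebra of forms generated by the $\d f_j/f_j$; see \cite{OT}. We put
\[
p(\la)=\inf\{p : H^p(A(\A),\omega_\la)\neq0\}.
\]
This number depends only on $\la$ and the matroid of $\A$.

Suppose $\A$ is essential and irreducible, and $\la$ is generic subject to $\sum\la_j=0$. Then $\P\Sigma_\la$ is finite, by Varchenko \cite{Va} and Orlik and Terao \cite{OT95}, and $p(\la)=\ell-1$, by Yuzvinsky \cite{Yu}. For special weights the critical set may grow and $p(\la)$ may drop; in the latter case $\la$ is called resonant. The two phenomena occur together for discriminantal arrangements \cite{ScV,CV} and for multinets \cite{FY}.

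Cohen, Denham, Falk and Varchenko found a general link between them. Let $\OSigma_\la\subseteq V$ be the common zero set of the contractions of $\omega_\la$ with the logarithmic derivations of $\A$, so that $\OSigma_\la\cap M=\Sigma_\la$. Their main theorem \cite[Theorem~4.1]{CDFV} states that
\begin{equation}\label{eq:cdfv}
\codim\OSigma_\la\le p(\la)
\end{equation}
if $\A$ is free, or if $\A$ is tame and $p(\la)\le2$. Dimca \cite{Di} and the sequel \cite{CDFV2} give other conditions under which cohomology produces zeros of $\omega_\la$. The literal converse of \eqref{eq:cdfv} is false: in \cite[Example~5.2]{CDFV} the critical set is a hypersurface although $H^1=0$. To our knowledge, no bound for $p(\la)$ in terms of $\codim\Sigma_\la$ alone was known.

Our main result, Theorem~\ref{thm:main}, supplies such a bound with no hypothesis on $\A$. Whenever $\Sigma_\la$ is nonempty,
\begin{equation}\label{eq:main}
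p(\la)\le 27\,(\codim\Sigma_\la)^3 .
\end{equation}
Thus \eqref{eq:cdfv} becomes one half of a two-sided estimate. If $\Sigma_\la$ has a linear component of codimension $c$, we obtain the optimal bound $p(\la)\le2c$. We do not know whether $2c$ suffices for all components. The use of $\Sigma_\la$ in \eqref{eq:main} is necessary, since $p(\la)$ admits no bound in terms of $\codim\OSigma_\la$, even for free arrangements.

The proof has two parts. The first, in \S\ref{sec:span} and \S\ref{sec:degen}, is a structure theorem. On the linear span of a critical component of codimension $c$, the master function depends on at most $27c^3$ variables (Theorem~\ref{thm:span}). Its closest relatives are the theorem of Pereira and Yuzvinsky \cite{PY} on pencils with three completely reducible fibres, and the rank bounds of Kayal and Saraf \cite{KS} and Saxena and Seshadhri \cite{SS} for vanishing sums of products of linear forms. From \cite{SS} we take the plan of applying a Sylvester--Gallai theorem modulo a small subspace. An arbitrary critical set comes with no identity among products from which to build that subspace. We find it by a topological argument on a family of valuations, in the spirit of Karasev's central point theorem \cite{Ka}.

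The second part, in \S\ref{sec:res}, turns the structure theorem into an explicit cocycle. Here we use Bernstein's theorem on Hadamard products \cite{Be}. The examples in \S\ref{sec:examples} show the limits of the results.

\section{The linear span of a critical set}\label{sec:span}

In this section we state the structure theorem, recast it in a form that survives degeneration, and prove a combinatorial lemma. Coning an affine arrangement changes neither $p(\la)$ nor the codimension of the critical set \cite[\S2.1]{CDFV}, so we treat only central arrangements.

\subsection{Restriction to a subspace}
Let $\Lambda\subseteq V$ be a linear subspace that meets $M$. Pull $\omega_\la$ back to $\Lambda$ and collect terms:
\begin{equation}\label{eq:restr}
\omega_\la|_\Lambda=\sum_{f\in S}\mu_f\frac{\d f}{f}.
\end{equation}
Here the forms in $S\subset\Lambda^*$ are pairwise non-proportional and every $\mu_f$ is nonzero. Put $\rk(\omega_\la|_\Lambda)=\dim\spn S$.

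\begin{theorem}\label{thm:span}
Let $Z$ be an irreducible subvariety of $\Sigma_\la$, let $\Lambda$ be its linear span, and let $c$ be the codimension of $Z$ in $\Lambda$. Then $\rk(\omega_\la|_\Lambda)\le27c^3$.
\end{theorem}

\subsection{Polar relations}
Let $\C\subseteq\kk\subseteq L$ be fields, and let $E\subset L$ be a finite-dimensional $\C$-subspace. Put
\[
\delta_\kk(E)=\dim E-\trdeg_\kk\kk(E).
\]
This number is nonnegative, and it increases weakly with $E$ and with $\kk$. If $\trdeg_\C\kk$ is finite, then
\begin{equation}\label{eq:delta}
\delta_\kk(E)\le\delta_\C(E)+\trdeg_\C\kk,
\end{equation}
with equality exactly when $\kk(E)$ is algebraic over $\C(E)$.

We give $E$ a finite increasing filtration by $\C$-subspaces, running from $0$ to $E$. For $f\ne0$, let $[f]\in\gr E$ be its initial form. Subspaces and quotients carry the induced filtrations, so $\gr(E/F)=\gr E/\gr F$. If $[f]\notin\gr F$, then the image of $[f]$ in $\gr(E/F)$ is the initial form of $f$ modulo $F$.

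\begin{definition}
A \emph{polar relation} on $E$ over $\kk$ is an identity
\begin{equation}\label{eq:polar}
\sum_{f\in S}P_f(1/f)\otimes[f]=0\qquad\text{in }L\otimes_\C\gr E,
\end{equation}
where $S\subset E\setminus0$ is a finite set of elements that are pairwise non-proportional over $\C$, and each $P_f\in T\,\kk[T]$ is nonzero. Its \emph{rank} is $\dim\spn\{[f]:f\in S\}$. It has \emph{type $(b,c)$} if $\delta_\C(E)\le b$ and $\delta_\kk(E)\le c$. We write $\rho(b,c)$ for the supremum of the ranks of relations of type $(b,c)$. A \emph{flat} is a subspace of $E$ spanned by elements of $S$.
\end{definition}

\begin{theorem}\label{thm:polar}
For all $c\ge0$, we have $\rho(c,c)\le27c^3$.
\end{theorem}

The proof occupies \S\ref{sec:degen}. Theorem~\ref{thm:span} is the special case $\kk=\C$, $L=\C(Z)$, $E=\Lambda^*$, with the trivial filtration and $P_f=\mu_fT$. Indeed, $\Lambda^*$ embeds in $\C(Z)$ because $Z$ spans $\Lambda$, and \eqref{eq:polar} says that \eqref{eq:restr} vanishes at the points of $Z$.

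Given a polar relation, let $\beta=(\beta_1,\dots,\beta_s)$ list the nonzero coefficients of the $P_f$. Let $\C[E]$ be the subalgebra of $L$ generated by $E$, and put $W=\Spec\C[E]$. This is a subvariety of $E^*$ of codimension $\delta_\C(E)$. We call the relation \emph{normalized} if $S$ spans $E$, $\kk=\C(\beta)$, $L=\kk(E)$, $W$ is a cone, and $L$ is finite over $\C(E)$. In that case $\trdeg_\C\kk=\delta_\kk(E)-\delta_\C(E)$.

\begin{lemma}\label{lem:normal}
For every polar relation of type $(b,c)$, there is a normalized one of type $(b,c)$ with the same rank.
\end{lemma}

\begin{proof}
Replace $E$ by $\spn S$. Take a new indeterminate $\tau$, and replace $E$, $f$, $\kk$, $P_f(T)$ by $\tau E$, $\tau f$, $\kk(\tau)$, $P_f(\tau T)$. This makes $W$ a cone. Then shrink $\kk$ to $\C(\beta)$ and $L$ to $\kk(E)$. None of these steps increases $\delta_\C$ or $\delta_\kk$.

Suppose some $\beta_j$ is transcendental over $\C(E)$. Let $\Gamma=\Spec\C[\beta^{\pm1},E]$, and consider its map to $\Spec\C[\beta^{\pm1}]$. For general $t\in\C$, the hypersurface $\beta_j=t$ in $\Gamma$ has a component $\Gamma'$ that dominates $W$. Near a general point of $\Gamma'$, the fibre of the map is contained in $\Gamma'$. By semicontinuity, it has dimension at least $\trdeg_\kk\kk(E)$ there. So specializing \eqref{eq:polar} to $\C(\Gamma')$ preserves the rank, the type and $W$, and lowers $\trdeg_\C L$. Repeat until $L$ is finite over $\C(E)$.
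\end{proof}

Let $a=(a_f)_{f\in S}$ take values in an ordered group. Put $G_{\le t}=\spn\{[f]:a_f\le t\}$, and define $G_{<t}$ likewise. An \emph{$a$-minimal basis} is a subset of $S$ whose members with $a_f\le t$ have initial forms giving a basis of $G_{\le t}$, for every $t$. These are the bases of least total weight in the matroid of the vectors $[f]$. The next lemma lets us reduce a relation modulo a maximal ideal, even when its terms have different orders of magnitude.

\begin{lemma}\label{lem:reduce}
Let $\OO\supseteq\C$ be a valuation ring of a subfield of $L$, with valuation $\nu$ and residue field $\kappa$. Let $\OO'\subseteq L$ be a local ring dominating $\OO$. Suppose that
\[
\sum_{f\in S}\gamma_fu_f\otimes[f]=0,
\]
where $u_f\in\OO'$ and the $\gamma_f$ are nonzero elements of the fraction field of $\OO$. Put $a_f=\nu(\gamma_f)$. Then there are a subset $S'\subseteq S$, scalars $\gamma'_f\in\kappa^*$, and a new filtration of $E$, with initial forms $[f]'$, such that
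\[
\sum_{f\in S'}\gamma'_f\,\bar u_f\otimes[f]'=0
\]
over the residue field of $\OO'$. Every $a$-minimal basis lies in $S'$, and its new initial forms are linearly independent.
\end{lemma}

\begin{proof}
The $G_{\le t}$ are graded subspaces of $\gr E$. They therefore define a refinement of the filtration, whose associated graded space contains $\bigoplus_tG_{\le t}/G_{<t}$. Let $S'=\{f:[f]\notin G_{<a_f}\}$. For $f\in S'$, the form $[f]'$ is the class of $[f]$ in $G_{\le a_f}/G_{<a_f}$. This gives the last assertion. For each value $t$ of $a$, read the given identity modulo $G_{<t}$, divide by an element of valuation $t$, and take residues. Summing over $t$ gives the new identity.
\end{proof}

\subsection{Elementary sets}
A subset of a configuration of vectors is \emph{elementary} if it is linearly independent and its span contains no other vector of the configuration. Complex configurations of rank exponential in $c$ have elementary sets of size $c+1$ \cite{DSW,GK}. That would give \eqref{eq:main} with an exponential right side. To obtain a polynomial we use the following lemma, whose constant we have not optimized. Its proof adapts the rescaling and second moment method of \cite{Fo,BDWY,DSW}; see also \cite{KL}.

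\begin{lemma}\label{lem:SG}
Let $v_1,\dots,v_n$ be nonzero, pairwise non-proportional vectors spanning $\C^m$. If $m>20c$, then some $c+1$ of them form an elementary set.
\end{lemma}

\begin{proof}
Fix $\eps>0$. For $s\in\R^n$ put $H=\sum e^{s_i}v_iv_i^*$. By the Cauchy--Binet formula, $\log\det H\ge\max s_i+(m-1)\min s_i+\text{const}$. Hence $\log\det H+\eps^{-1}\sum e^{-\eps s_i}$ attains a minimum. At a minimum, the vectors $u_i=e^{s_i/2}H^{-1/2}v_i$ satisfy
\[
\sum u_iu_i^*=\mathrm{Id},\qquad a_i:=|u_i|^2=e^{-\eps s_i}\le1,\qquad\sum a_i=m.
\]

Let $D$ be an elementary set of indices, and let $\bar u_i$ be the projection of $u_i$ orthogonal to $\spn\{u_j:j\in D\}$. Then $\sum_i|\langle\bar u_i,u\rangle|^2=|u|^2$ for all $u$ in the image of this projection. Put
\[
G=\{x\notin D: D\cup\{x\}\text{ is elementary}\},\qquad h(D)=\sum_{x\in G}|\bar u_x|^2\le m .
\]
Call an ordered pair of distinct $x,y\in G$ \emph{bad} if $D\cup\{x,y\}$ is not elementary. We claim that, for $\eps$ small enough and all $D$,
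\begin{equation}\label{eq:bad}
\sum_{(x,y)\text{ bad}}|\bar u_x\wedge\bar u_y|^2\le9m.
\end{equation}

The plane spanned by a bad pair contains $\bar u_i$ for at least three indices $i\notin D$. For each such plane, choose an idempotent Latin square $\circ$ on these indices; such squares exist in every order at least $3$. Assign to a bad pair $(x,y)$ the index $z=x\circ y\notin\{x,y\}$. As $x,y\in G$, the vector $\bar u_z$ is not a multiple of $\bar u_x$ or of $\bar u_y$. So $(x,z)$ determines $y$, and $(y,z)$ determines $x$.

Write $v_z\equiv\alpha v_x+\alpha'v_y$ modulo $\spn\{v_j:j\in D\}$. The scalars $\alpha,\alpha'$ range over a finite subset of $\C^*$ that is independent of $\eps$, and
\[
|\bar u_x\wedge\bar u_y|^2=|\alpha|^{-2}(a_z/a_x)^{1/\eps}\,|\bar u_z\wedge\bar u_y|^2 .
\]
There is a symmetric formula for $y$. Hence the bad pairs with $\max(a_x,a_y)>2a_z$ contribute at most $m$ to \eqref{eq:bad} once $\eps$ is small. For the others, put $e_z=\bar u_z/|\bar u_z|$ and compute in an orthonormal basis of the plane that contains $e_z$. The Cauchy--Schwarz inequality gives
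\[
|\bar u_x\wedge\bar u_y|^2\le4a_z\bigl(|\langle\bar u_x,e_z\rangle|^2+|\langle\bar u_y,e_z\rangle|^2\bigr).
\]
These pairs contribute at most $8\sum a_z\le 8m$, which proves \eqref{eq:bad}.

Now $\sum_{x,y\in G}|\bar u_x\wedge\bar u_y|^2\ge h(D)^2-h(D)$. Removing the bad pairs, we get
\[
\sum_{x\in G}|\bar u_x|^2\,h(D\cup\{x\})\ge h(D)^2-10m.
\]
If $h(D)^2\ge10m$, it follows that some $x\in G$ has $h(D\cup\{x\})^2\ge h(D)^2-20m$. Starting from $h(\emptyset)=m$, we reach an elementary set $D$ of size $c$ with $h(D)^2\ge m^2-20cm>0$. This set can be extended once more.
\end{proof}

\section{Degenerations of polar relations}\label{sec:degen}

We prove Theorem~\ref{thm:polar} by induction on the type, using two degenerations. One passes to a flat of $E$, and the other to a quotient of $E$.

\subsection{Localization at a flat}
Given a flat $K$, we would like to send the forms outside $K$ to infinity and keep the terms inside $K$. The difficulty is that the coefficients $\beta$ degenerate too, and may suppress the terms we want to keep. The next result finds a flat for which little is lost. For a real valuation $\nu$ of $L$, let $a_f(\nu)$ be the least valuation of a coefficient of $P_f$.

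\begin{proposition}\label{prop:loc}
Consider a normalized polar relation of rank greater than $N\ge1$, and let $r=\trdeg_\C\kk$. Assume that
\begin{equation}\label{eq:proper}
\dim(W\cap F^\perp)=\dim W-\dim F\quad\text{for all subspaces $F\subseteq E$ with $\dim F\le N+1$.}
\end{equation}
Then there are a flat $K$ with $\dim K\le N$ and a real valuation $\nu$ of $L$, trivial on $\C$, such that:
\begin{enumerate}
\item $\nu(f)<0$ for $f\in S\setminus K$;
\item a basis of $K$ has valuation $0$, and its residues are algebraically independent over $\C$;
\item $K$ contains at least $N-2r$ members of some $a(\nu)$-minimal basis.
\end{enumerate}
\end{proposition}

The proof is given in \S\ref{ss:pfloc}.

\begin{corollary}\label{cor:loc}
In this situation, let $\kappa$ be the residue field of $\nu|_\kk$. Then
\[
N-2r\le\rho(0,\trdeg_\C\kappa).
\]
\end{corollary}

\begin{proof}
Write $P_f=\gamma_fP'_f$ with $\gamma_f\in\kk$ and $\nu(\gamma_f)=a_f(\nu)$. Apply Lemma~\ref{lem:reduce} to $u_f=P'_f(1/f)$. By (1), $\bar u_f=0$ for $f\notin K$. By (2), $K$ embeds in the residue field of $\nu$, and $\delta_\C(K)=0$ there. We obtain a polar relation on $K$ over $\kappa$, of rank at least $N-2r$ by (3). Its type is given by \eqref{eq:delta}.
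\end{proof}

Recall that $\trdeg_\C\kappa\le r$, with equality only if $\nu$ is trivial on $\kk$.

\subsection{Independent variables}
Suppose that $\delta_\C(E)=0$ and $S$ spans $E$. Then $R=\C[1/f:f\in S]$ is an Orlik--Terao algebra. Proudfoot and Speyer \cite{PS} show that $R$ is Cohen--Macaulay, and that $\Spec R$ has one stratum for each flat $K$, isomorphic to the complement of the arrangement $S\cap K$ in $K^*$. The generic point $\p_K$ of this stratum is the kernel of the map $R\to\C(K)$ that fixes $1/f$ for $f\in K$ and kills the other generators. In particular, $\p_{K'}\subseteq\p_K$ if $K\subseteq K'$.

If $K$ has codimension one and $f\in S\setminus K$, then $R_{\p_K}=\C(K)[1/f]_{(1/f)}$, which is regular. The open stratum is smooth, so $R$ is normal by Serre's criterion.

For $c\ge1$, put $N_c=11c^2-8c$.

\begin{proposition}\label{prop:generic}
For all $c\ge0$, we have $\rho(0,c)\le11c^2+12c$. Equivalently,
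\begin{equation}\label{eq:Nc}
\rho(0,c-1)<N_c-2c\qquad\text{for all }c\ge1.
\end{equation}
\end{proposition}

\begin{proof}
If $c=0$, a basis of $E$ is algebraically independent over $\kk$. The poles in \eqref{eq:polar} then cannot cancel, so $S$ is empty.

Let $c\ge1$, and assume \eqref{eq:Nc} for this $c$. Suppose a normalized relation of type $(0,c)$ has rank greater than $N_c+20c$. Since $W=E^*$, Proposition~\ref{prop:loc} applies with $N=N_c$ and gives $K$ and $\nu$. By Corollary~\ref{cor:loc} and \eqref{eq:Nc}, we have $\trdeg_\C\kappa\ge c$. So $\trdeg_\C\kk=c$, and $\nu$ is trivial on $\kk$.

The ring $R'=R[\beta]$ therefore lies in the valuation ring of $\nu$. Let $\q\subset R'$ be the centre of $\nu$. It lies over $\p_K$ and meets $\C[\beta]$ in $0$. If a prime $\q'\subseteq\q$ lies over $\p_{K'}$ for a flat $K'$, then its residue field is generated by copies of $\kk$ and $\C(K')$. In that field,
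\begin{equation}\label{eq:sub}
\sum_{f\in S\cap K'}P_f(1/f)\otimes[f]=0,\qquad\delta_\C(K')=0,\qquad\delta_\kk(K')\le c.
\end{equation}

Take $K'=K$ first. The relation \eqref{eq:sub} has rank at least $N_c-2c$, so \eqref{eq:Nc} forces $\delta_\kk(K)=c$. By the equality case of \eqref{eq:delta}, every $\q'\subseteq\q$ over $\p_K$ has residue field algebraic over $\C(K)$. Thus $R\to R'$ is quasi-finite at $\q$. By Zariski's main theorem, $R'_\q$ is a localization of a domain integral over $R$. As $R$ is normal, going-down provides a prime $\q'\subseteq\q$ over $\p_{K'}$ for \emph{every} flat $K'\supseteq K$.

We now choose $K'$. The images of the $[f]$ in $\gr(E/K)$ span a space of dimension greater than $20c$. Apply Lemma~\ref{lem:SG} to the distinct lines spanned by the nonzero images. We obtain $g_1,\dots,g_{c+1}\in S$ whose images are independent and span no further line of this configuration. Number them in weakly increasing order of filtration degree. Put $K_i=K+\spn(g_1,\dots,g_i)$ and $K'=K_{c+1}$.

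The images of the $[g_i]$ form a basis of $\gr(K'/K)$. So for $f\in S\cap K'$, the image of $[f]$ is a multiple of the image of a single $[g_i]$. Let $S_i$ be the set of $f$ for which it is a nonzero multiple of the $i$th one. Modulo $K$, such an $f$ is a nonzero multiple of $g_i$ plus a combination of $g_j$ of smaller filtration degree. Hence $g_i\in S_i\subseteq K_i\setminus K_{i-1}$.

Rescale the elements of $S_i$, adjusting the $P_f$, so that $f=g_i+y_f$ with distinct $y_f\in K_{i-1}$. The $i$th coordinate of \eqref{eq:sub} in $\gr(K'/K)$ says that $g_i$ is a root of
\[
\sum_{f\in S_i}P_f\Bigl(\frac1{T+y_f}\Bigr)\in\kk(K_{i-1})(T).
\]
The terms have distinct poles, so this function is nonzero. Thus, in the residue field of $\q'$, each $g_i$ is algebraic over $\kk(K_{i-1})$. It follows that $\delta_\kk(K')\ge c+1$, contradicting \eqref{eq:sub}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polar}}
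We show that
\begin{equation}\label{eq:rec}
\rho(b,c)\le\rho(b-1,c)+N_c+b\qquad\text{for }1\le b\le c.
\end{equation}
Together with Proposition~\ref{prop:generic}, this gives
\[
\rho(c,c)\le11c^2+12c+c(11c^2-7c)\le27c^3.
\]

Take a normalized relation of type $(b,c)$. We may assume that $\delta_\C(E)=b$ and that the rank exceeds $N_c$. Then $\trdeg_\C\kk\le c-1$. By Corollary~\ref{cor:loc} and \eqref{eq:Nc}, condition \eqref{eq:proper} must fail for $N=N_c$. So there are a subspace $F$ with $\dim F\le N_c+1$ and a component $W'$ of $W\cap F^\perp$ of codimension at most $b-1$ in $F^\perp$. Enlarge $F$ to the space of all linear forms vanishing on $W'$. Now $\dim F\le N_c+b$, and $W'$ spans $F^\perp$ and has codimension at most $b-1$ in it. Choose a complement $E'$ of $F$ in $E$, and identify it with the filtered space $E/F$.

Choose a valuation ring of $L$ that dominates the local ring of $W$ along $W'$. Let $\OO$ be its intersection with $\kk(F)$, with maximal ideal $\m\supseteq F$ and residue field $\kappa$. Let $\q$ be its centre on $\OO[E']$, and let $\p\subseteq\q$ be a prime minimal over $\m\,\OO[E']$.

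Modulo $\q$, the algebra generated by $E'$ over $\C$ is the coordinate ring of $W'$. Hence $E'$ embeds in the residue field of $\p$, and there $\delta_\C(E')\le b-1$. For a domain of finite type over a valuation ring that it contains, a nonempty special fibre is equidimensional, of the same dimension as the generic fibre \cite[Tag 00QK]{St}. So $\delta_\kappa(E')$, computed in the residue field of $\p$, equals
\[
\delta_{\kk(F)}(E')=\delta_\kk(E)-\delta_\kk(F)\le c.
\]

Project \eqref{eq:polar} to $\gr E'$. The terms with $[f]\in\gr F$ disappear. Group the others by the line that $f$ spans modulo $F$. After rescaling, the members of a group are $f=g+y_f$, with a common $g\in E'$ and distinct $y_f\in F$. We obtain
\[
\sum_gR_g(g)\otimes[g]=0,\qquad R_g(T)=\sum_fP_f\Bigl(\frac1{T+y_f}\Bigr)\neq0.
\]
The span of the $[g]$ has dimension at least the original rank minus $\dim F$.

Write $R_g=\gamma_gA_g/B_g$, where $\gamma_g\in\kk(F)^*$, $B_g=\prod_f(T+y_f)^{\deg P_f}$, and $A_g\in\OO[T]$ is nonzero modulo $\m$. Modulo $\m$ the polynomial $B_g$ is a power of $T$, and $\deg A_g<\deg B_g$. So $u_g=A_g(g)/B_g(g)$ lies in $\OO[E']_\p$, and its residue is the value at $1/g$ of a nonzero element of $T\kappa[T]$. Lemma~\ref{lem:reduce} now gives a polar relation on $E'$ over $\kappa$. It has type $(b-1,c)$ and rank at least $\dim\spn\{[g]\}$. This proves \eqref{eq:rec}.\qed

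\subsection{Proof of Proposition~\ref{prop:loc}}\label{ss:pfloc}
Let $d=\dim W$. By \eqref{eq:proper}, $d\ge N+1$.

\smallskip\noindent\emph{Step 1: a family of valuations.}
Let $\KK$ be the fraction field of the group ring $\C[\eps^t:t\in\R]$, valued by $\nu(\eps^t)=t$. Its residue field is $\C$. Introduce variables $\gamma_{if}$, for $1\le i\le d$ and $f\in S$. Over $\KK$, consider the variety of pairs consisting of a point of $W$ and a matrix $\gamma$ such that
\begin{equation}\label{eq:slice}
\sum_{f\in S}\gamma_{if}\,f=1\qquad(1\le i\le d).
\end{equation}
It is an affine space bundle over $W\setminus0$, so it is irreducible. It is dominant and generically finite over the space of matrices, because $d$ general linear forms give a Noether normalization of $W$. Let $L'$ be a finite Galois extension of $\KK(\gamma)$ containing a compositum, over $\C(E)$, of $L$ with the function field of this variety.

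For $w\in\R^S$, give $\KK(\gamma)$ the Gauss valuation in the variables $\gamma'_{if}=\eps^{w_f}\gamma_{if}$. These variables then have valuation $0$ and algebraically independent residues. The valuation of a fixed nonzero element of $\KK(\gamma)$ is continuous in $w$. Choose an extension $\nu_w$ to $L'$, and let $\mathbf m_w$ be the multiset of points $a(\nu_w\circ\sigma)\in\R^S$, for $\sigma\in\mathrm{Gal}(L'/\KK(\gamma))$.

The multiset $\mathbf m_w$ depends continuously on $w$. Indeed, for a Laurent monomial $\beta^\alpha$, the numbers $\nu_w(\sigma\beta^\alpha)$ are read off from the Newton polygon of $\prod_\sigma(X-\sigma\beta^\alpha)$, so their multiset is continuous. Thus the multiset of vectors $\nu_w(\sigma\beta)\in\R^s$ is locally bounded, and has continuous image under every integral linear form. These images determine it, so it is continuous. Finally, $a(\nu)$ is a continuous function of $\nu(\beta)$.

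By the theorem of Bieri and Groves \cite{BG}, the vectors $\nu(\beta)$, for real valuations $\nu$ of $\kk$ trivial on $\C$, lie in finitely many linear subspaces of dimension $r$. Each $a_f(\nu)$ is a coordinate of $\nu(\beta)$. So all the $\mathbf m_w$ are supported in one finite union of linear subspaces of dimension at most $r$.

\smallskip\noindent\emph{Step 2: a compact parameter space.}
Choose a subspace $V_0\subseteq E^*$ of dimension $N+1$ on which any $N+1$ independent elements of $S$ remain independent. Give it a Hermitian norm. By compactness, there is $t_0>0$ such that
\[
K^+(v)=\spn\{g\in S:|g(v)|<t_0\}
\]
has dimension at most $N$ for every unit vector $v\in V_0$. Define a continuous map $w\colon\P(V_0)\to\R^S$ on unit vectors by
\[
w_f(v)=-\min\bigl(t_0,\ \min\bigl\{t\ge0: f\in\spn\{g\in S:|g(v)|\le t\}\bigr\}\bigr).
\]

Let $Y\subset\P(V_0)\times\R^S$ be the set of pairs $(v,a)$ with $a\in\mathbf m_{w(v)}$. It is compact, and the projection $\pi\colon Y\to\P(V_0)=\P^N$ has finite fibres. So $H^*(Y,\Q)=H^*(\P^N,\pi_*\Q)$ in sheaf cohomology. By continuity of $\mathbf m_w$, summation over the fibres with multiplicities is a map of sheaves $\pi_*\Q\to\Q$. Its composite with $\Q\to\pi_*\Q$ is multiplication by $[L':\KK(\gamma)]$. Hence $\pi^*$ is injective in rational cohomology, and $c_1(\pi^*\OO_{\P^N}(1))^N\neq0$. It follows that \emph{any $N$ continuous sections of $\pi^*\OO_{\P^N}(1)$ have a common zero in $Y$.}

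\smallskip\noindent\emph{Step 3: the choice of a point.}
For $a\in\R^S$ and $1\le i\le N$, let $\mu_i(a)$ be the least $t$ with $\dim G_{\le t}\ge i$. This is a continuous function of $a$. It is the $i$th smallest weight in any $a$-minimal basis.

The vectors in $\R^S$ for which more than $2r$ coordinates each equal some other coordinate form a finite union of subspaces of codimension at least $r+1$. Fix a generic $b\in\R^S$. By Step 1, no vector $a+b$ with $(v,a)\in Y$ lies in this union. By compactness, there is $\zeta>0$ such that each of these vectors has at most $2r$ coordinates within $\zeta$ of another coordinate. Put $\chi(t)=\max(0,\zeta-|t|)$, and consider the sections
\[
s_i=\sum_{f\in S}\chi\bigl(a_f+b_f-\mu_i(a+b)\bigr)\,f\qquad(1\le i\le N).
\]
Let $(v,a)$ be a common zero. List an $(a+b)$-minimal basis as $g_1,g_2,\dots$ in order of increasing weight. For all but at most $2r$ indices $i\le N$, the sum $s_i$ reduces at this point to $\zeta g_i$, and so $g_i(v)=0$.

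Now let $b$ tend to $0$. Pass to a subsequence along which the basis and its vanishing members are constant and $(v,a)$ converges. Minimality of a basis is a closed condition on the weights. We obtain $(v,a)\in Y$ such that at least $N-2r$ members of an $a$-minimal basis vanish at $v$. Put $w=w(v)$, choose $\nu=\nu_w\circ\sigma$ with $a(\nu)=a$, and let
\[
K=\spn\{f\in S:f(v)=0\}.
\]
Then $\dim K\le N$, and (3) holds. Note that $w_f=0$ for $f\in K$, and $w_f<0$ otherwise.

\smallskip\noindent\emph{Step 4: the valuation at this point.}
Choose a basis $y_1,y_2,\dots$ of $K^+=K^+(v)$ greedily from $S$, in order of increasing $|g(v)|$. It begins with a basis of $K$. Append an arbitrary $f_0\in S\setminus K^+$. By \eqref{eq:proper}, the list extends to linear forms $y_1,\dots,y_d$ such that $\C[E]$ is finite over $\C[y_1,\dots,y_d]$. Put $w_j=w_{y_j}$ for the basis of $K^+$, and $w_j=-t_0$ for the remaining $j$. Set
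\[
\eta_j=\eps^{-w_j}y_j,\qquad\xi_f=\eps^{-w_f}f .
\]

Let $\OO_\KK$ be the valuation ring of $\KK$. For $f\in S\cap K^+$, the greedy choice shows that $\xi_f$ is an $\OO_\KK$-linear combination of the $\eta_j$. For $f\notin K^+$ we have $w_f=-t_0\le w_j$ for all $j$. Rescaling a homogeneous equation of integral dependence for $f$ then gives a monic homogeneous equation for $\xi_f$ over $\OO_\KK[\eta]$. Conversely, each $\eta_j$ is an $\OO_\KK$-linear combination of the $\xi_f$.

Let $\eta_0$ be one of the $\eta_j$ of least valuation. By these remarks, the elements $\xi_f/\eta_0$ have nonnegative valuation. Their residues are not all zero, and are algebraic over the residues of the $\eta_j/\eta_0$. So they generate a field of transcendence degree at most $d-1$.

Equations \eqref{eq:slice} read $\sum_f\gamma'_{if}\xi_f=1$, whence $\nu(\eta_0)\le0$. Suppose $\nu(\eta_0)<0$. Dividing by $\eta_0$ and reducing gives $d$ independent linear equations for the $\bar\gamma'_{if}$, over a field of transcendence degree at most $d-1$. This contradicts their algebraic independence. So $\nu(\eta_0)=0$. The same count, applied to $\sum_f\bar\gamma'_{if}\bar\xi_f=1$, shows that $\bar\eta_1,\dots,\bar\eta_d$ are algebraically independent. In particular $\nu(y_j)=w_j$ for all $j$, and (2) holds.

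If $f\in S\cap K^+$ lies outside $K$, it involves some $y_j$ with $w_j<0$. The independence of the $\bar\eta_j$ rules out cancellation, so $\nu(f)<0$. Finally $\nu(f_0)=-t_0$, and $f_0\in S\setminus K^+$ was arbitrary. This proves (1).\qed

\section{One-forms with large zero loci are resonant}\label{sec:res}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\A$ be any complex hyperplane arrangement and let $\la\in\C^n$. Suppose that $\Sigma_\la$ has an irreducible component of codimension $c$, whose linear span has codimension $k$. Then $H^p(A(\A),\omega_\la)\neq0$ for some
\[
p\le2k+27(c-k)^3\le27c^3 .
\]
In particular, if the component is linear, then $p(\la)\le2c$.
\end{theorem}

\begin{corollary}
If $H^q(A(\A),\omega_\la)=0$ for all $q<p$, then every component of $\Sigma_\la$ has codimension at least $\frac13p^{1/3}$. The same holds for every complex realization of the matroid of $\A$.
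\end{corollary}

Combining the theorem with \eqref{eq:cdfv} gives the two-sided estimate.

\begin{corollary}
If $\A$ is free and $\Sigma_\la\neq\emptyset$, then
\[
\codim\OSigma_\la\le p(\la)\le27\,(\codim\Sigma_\la)^3.
\]
\end{corollary}

Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:span} and the next proposition, applied to the span of the component.

\begin{proposition}\label{prop:cocycle}
If a linear subspace $\Lambda\subseteq V$ contains a point $z\in\Sigma_\la$, then
\[
p(\la)\le2\codim\Lambda+\rk(\omega_\la|_\Lambda).
\]
\end{proposition}

We will use the following theorem of Bernstein \cite[\S3]{Be}. Let $U_1,U_2\subseteq\C^J$ be linear subspaces, and let $r_1(I)$ and $r_2(I)$ be the dimensions of their projections to $\C^I$. If
\begin{equation}\label{eq:bern}
r_1(I)+r_2(I)-1\ge|I|\qquad\text{for all nonempty }I\subseteq J,
\end{equation}
then coordinatewise multiplication $U_1\times U_2\to\C^J$ is dominant.

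\begin{proof}[Proof of Proposition~\ref{prop:cocycle}]
Scale the forms so that $f_j(z)=1$ for all $j$. For a subspace $K\subseteq z^\perp\subset V^*$, divide the $f_j$ into classes by congruence modulo $K$. Call a pair of subspaces $K\subseteq B\subseteq V^*$, with $K\subseteq z^\perp$, \emph{admissible} if every class outside $B$ has total weight zero. There is an admissible pair with $K=\Lambda^\perp$ and $\dim B=\codim\Lambda+\rk(\omega_\la|_\Lambda)$.

Choose an admissible pair for which $p=\dim B+\dim K$ is least, and subject to this, $k=\dim K$ is least. It suffices to show that $H^p(A(\A),\omega_\la)\neq0$.

Choose a representative in each class outside $B$, and let $J$ index the other members of these classes. For $i\in J$, let $g_i$ be the representative of the class of $f_i$, and put $y_i=f_i-g_i\in K$. By minimality, some of the $f_j\in B$ form a basis of $B/K$. Let $\tau$ be the product of the corresponding forms $\d f_j/f_j$.

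\smallskip\noindent\emph{A family of cocycles.}
Let $\mathcal W\subseteq\C^n$ be the space of weights whose sum over each class outside $B$ is zero. For $\la'\in\mathcal W$, put
\[
\theta=\sum_{i\in J}\la'_i\,\frac{\d g_i}{g_i}\wedge\frac{\d f_i}{f_i}
=\sum_{i\in J}\la'_i\,\frac{\d g_i\wedge\d y_i}{g_if_i},\qquad
\eta_{\la'}=\tau\wedge\theta^k\in A^p(\A).
\]
Let $\partial$ denote contraction with the Euler vector field. Then $\omega_{\la'}=\partial\theta+\omega_B$, where $\omega_B$ collects the terms with $f_j\in B$. At each point of $M$, the form $\theta$ lies in $K\wedge V^*$. Hence $\theta^{k+1}=0$, and applying $\partial$ gives $\partial\theta\wedge\theta^k=0$. Moreover, $\eta_{\la'}$ is divisible at each point by the top exterior power of $B$, so $\omega_B\wedge\eta_{\la'}=0$. Thus $\omega_{\la'}\wedge\eta_{\la'}=0$.

Now consider
\[
\mathcal I=\{(x,\la')\in(K^\perp\cap M)\times\mathcal W:\omega_{\la'}(x)=0\},
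\]
which contains $(z,\la)$. For $x\in K^\perp$, the value $f_j(x)$ is constant on each class. So the coordinates $\la'_j/f_j(x)$ identify $\mathcal I$ with the product of $K^\perp\cap M$ and a vector space. In particular, $\mathcal I$ is irreducible.

If $(x,\la')\in\mathcal I$, every coboundary of $(A(\A),\omega_{\la'})$ vanishes at $x$. So $\eta_{\la'}(x)\neq0$ implies $H^p(A(\A),\omega_{\la'})\neq0$. The first condition is open on $\mathcal I$, and the second is closed. It is therefore enough to find one point of $\mathcal I$ with $\eta_{\la'}(x)\neq0$.

\smallskip\noindent\emph{A point where the cocycle is nonzero.}
If $k=0$, then $\eta_{\la'}=\tau$ vanishes nowhere. Assume $k>0$. For $I\subseteq J$, the pair
\[
K_I=\spn\{y_i:i\notin I\},\qquad B_I=B+\spn\{g_i:i\in I\}
\]
is admissible. Indeed, a class modulo $K$ that lies outside $B_I$ has no member indexed by $I$, so it is a single class modulo $K_I$. Taking $I=\emptyset$ shows that the $y_i$ span $K$. For nonempty $I$ we have
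\begin{equation}\label{eq:surplus}
\dim B_I-\dim B\ge k-\dim K_I+1.
\end{equation}
This follows from the choice of $(K,B)$ if $K_I\neq K$, and from $g_i\notin B$ if $K_I=K$.

Put
\[
U_1=\{(g_i(x))_{i\in J}:x\in B^\perp\},\qquad U_2=\Bigl\{\mu\in\C^J:\sum\mu_iy_i=0\Bigr\}.
\]
Then $r_1(I)=\dim B_I-\dim B$ and $r_2(I)=|I|-k+\dim K_I$. So \eqref{eq:surplus} is exactly \eqref{eq:bern}. By Bernstein's theorem, the map $(x,\mu)\mapsto(\mu_ig_i(x))_{i\in J}$ has surjective differential at a general point of $B^\perp\times U_2$. Divide the $i$th coordinate of the differential by $g_i(x)$, and compose with the surjection $\C^J\to K$ given by the $y_i$, whose kernel is $U_2$. We find that
\begin{equation}\label{eq:onto}
B^\perp\longrightarrow K,\qquad x'\longmapsto\sum_{i\in J}\mu_i\frac{g_i(x')}{g_i(x)}\,y_i
\end{equation}
is surjective. With $\mu$ fixed, this is an open condition on $x$. As $B^\perp\subseteq K^\perp$, it holds for some $x\in K^\perp\cap M$.

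For this $x$, define $\la'\in\mathcal W$ by $\la'_i=\mu_ig_i(x)$ for $i\in J$, and $\la'_j=0$ for $f_j\in B$. The weights of the representatives are then determined. We have $\omega_{\la'}(x)=\sum\mu_iy_i=0$, so $(x,\la')\in\mathcal I$. Take a basis $\kappa_1,\dots,\kappa_k$ of $K$, and expand the $y_i$ in it to write
\[
\theta(x)=\sum_{i\in J}\frac{\mu_i}{g_i(x)}\,g_i\wedge y_i=\sum_{j=1}^kq_j\wedge\kappa_j .
\]
The surjectivity of \eqref{eq:onto} says that $q_1,\dots,q_k$ are independent modulo $B$. Hence $\eta_{\la'}(x)=\tau(x)\wedge\theta(x)^k\neq0$.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

The first example shows that the bound $2c$ for linear components is attained for every $c$. It also shows that one must restrict to the span of $Z$ in Theorem~\ref{thm:span}.

\begin{example}\label{ex:sharp}
For $m\ge2$, consider the following variant of \cite[Example~5.2]{CDFV}:
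\[
\Phi_\la=\prod_{i=1}^m\frac{(x_i-x_0)(x_i+x_0)}{x_i^2}.
\]
Its arrangement consists of $m$ triples of hyperplanes in $\C^{m+1}$. We have
\[
\frac{\partial\log\Phi_\la}{\partial x_i}=\frac{2x_0^2}{x_i(x_i^2-x_0^2)}\qquad(1\le i\le m),
\]
and $\Phi_\la$ is even in $x_0$. So $\Sigma_\la=\{x_0=0\}\cap M$ has codimension one, although $\omega_\la$ has rank $m+1$ on $V$.

Two hyperplanes from different triples meet in a subspace lying in no third hyperplane. If $\omega_\la\wedge\omega_{\la'}=0$, each such pair $H_i,H_j$ gives $\la_i\la'_j=\la_j\la'_i$. All weights are nonzero, so $\la'$ is a multiple of $\la$. Thus $H^0=H^1=0$, and $p(\la)=2$ by Theorem~\ref{thm:main}. The direct sum of $c$ copies has a linear critical set of codimension $c$, and $p(\la)=2c$ by the K\"unneth formula.
\end{example}

The second example shows that $\Sigma_\la$ cannot be replaced by $\OSigma_\la$ in Theorem~\ref{thm:main}, with any bound.

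\begin{example}
Let $\A$ be defined by $x_0\prod_{i=1}^mx_i(x_i-x_0)$, and let $\Phi_\la=\prod_{i=1}^m(x_i-x_0)/x_i$. By Saito's criterion, $\A$ is free. A basis consists of the Euler derivation and the derivations $x_i(x_i-x_0)\,\partial/\partial x_i$ for $1\le i\le m$. Their contractions with $\omega_\la$ are $0$ and $x_0$, respectively. So $\OSigma_\la=\{x_0=0\}$ has codimension one, while $\Sigma_\la$ is empty.

On the other hand, $\A$ is the cone over the product of $m$ copies of the arrangement $\{0,1\}$ in $\C$. Each factor has cohomology exactly in degree one. Hence $p(\la)=m$, which is arbitrarily large.
\end{example}

Let $P(c)$ be the supremum of $p(\la)$ over all arrangements and weights with $\codim\Sigma_\la=c$. Theorem~\ref{thm:main} and Example~\ref{ex:sharp} give
\[
2c\le P(c)\le27c^3.
\]
We have not been able to decide whether $P(c)=2c$. By Proposition~\ref{prop:cocycle}, a linear bound in Theorem~\ref{thm:span} would show that $P(c)$ grows linearly.

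\end{document}
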